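# Magnetic dipole moments of the $D^{(*)}\Sigma_c^{(*)}$ molecules from their mass spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the magnetic dipole moments of all seven S-wave $D^{(*)}\Sigma_c^{(*)}$ doubly-charmed molecules without choosing a potential. To first order in the spin-dependent force, the coupled-channel correction is a fixed linear combination of binding energies. Three sum rules survive both this correction and arbitrary light-quark two-body currents. For the two lowest states we also prove nonperturbative bounds. With lattice-QCD and experimental input, the doubly charged isospin-1/2 states have $\mu_{D\Sigma_c}=0.94(11)+0.09\hat\epsilon$, $\mu_{D\Sigma_c^*}=1.92(24)+0.14\hat\epsilon$ and $\mu_{D^*\Sigma_c(3/2)}=0.66(23)-0.06\hat\epsilon$ nuclear magnetons. Here $\hat\epsilon$ is the splitting of the two $D^*\Sigma_c$ states in units of 20 MeV, and neglected effects are estimated at $0.2\,\mu_N$. The light-cone sum rule values for $D\Sigma_c$ and $D^*\Sigma_c$ lie outside the range of any S-wave mixture of these channels.

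## I. Introduction

The hidden-charm pentaquarks [1] and the $T_{cc}^+(3875)$ [2] lie close to two-hadron thresholds. This suggests that a charmed meson and a charmed baryon may also bind, and both chiral effective theory [3] and one-boson exchange [4] predict $D^{(*)}\Sigma_c^{(*)}$ molecules. Masses alone will not reveal the structure of such states, so their magnetic moments are of interest.

The available predictions disagree. For the $I=\frac12$ states $D\Sigma_c$, $D\Sigma_c^*$ and $D^*\Sigma_c(\frac32^-)$, Özdem [5] obtained $2.98$, $1.65$ and $-3.63\,\mu_N$ from QCD light-cone sum rules (LCSR). Zhou, Wang, Liu and Liu [6] obtained $1.74$, $3.16$ and $1.18\,\mu_N$ by adding quark-model moments. They also computed coupled-channel corrections with one-boson-exchange wave functions.

Recently Ponkhuha, Suntharawirat and Samart [7] treated the hidden-charm analogues with a vector-exchange kernel. They classified the contact currents allowed by heavy-quark spin symmetry (HQSS), whose couplings are unknown. The coupled-channel results of Refs. [6, 7] are numerical and tied to particular interactions.

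In this work we obtain the coupled-channel correction in closed form for the most general S-wave HQSS interaction, and express it through the spectrum. We then derive sum rules in which the unknown currents cancel, and bounds that hold to all orders in the interaction. To our knowledge these three results are new. We evaluate them with the continuum-extrapolated $\Sigma_c$ moments of Ref. [8].

Section II contains the derivations, Sec. III the numerical results, and Sec. IV a summary.

## II. The method of obtaining the magnetic dipole moments

We label the S-wave channels, and the states they dominate, as follows.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| channel | $D\Sigma_c$ | $D^*\Sigma_c$ | $D^*\Sigma_c^*$ | $D\Sigma_c^*$ | $D^*\Sigma_c$ | $D^*\Sigma_c^*$ | $D^*\Sigma_c^*$ |
| $J$ | 1/2 | 1/2 | 1/2 | 3/2 | 3/2 | 3/2 | 5/2 |

The thresholds $\Delta_n$ differ by the splittings $\Delta_D=m_{D^*}-m_D$ and $\Delta_\Sigma=m_{\Sigma_c^*}-m_{\Sigma_c}$. State $n$ has binding energy $B_n$. We assume isospin symmetry and treat the constituents as stable.

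**The magnetic operator.** The meson has charm spin $\mathbf s_1$ and light spin $\mathbf j_1$, with $j_1=\frac12$. The baryon has $\mathbf s_2$ and $\mathbf j_2$, with $j_2=1$. The one-body operator has the standard HQSS form [9],

$$
\hat{\boldsymbol\mu}=2\mu_c(\mathbf s_1+\mathbf s_2)+2a_\ell\,\mathbf j_1+b_\ell\,\mathbf j_2
=2\mu_c\mathbf J+2a\,\mathbf j_1+b\,\mathbf j_2 , \tag{1}
$$

where $a=a_\ell-\mu_c$ and $b=b_\ell-2\mu_c$. Up to its sign, $a$ is the $D^*\to D$ transition moment. For a molecule, $a$ and $b$ are averaged over the charge channels.

We use Condon–Shortley phases, coupling the light spin first in each hadron and the baryon first in the pair. The matrices of $\hat\mu_z$ at $J_z=J$ are

$$
M^{(1/2)}=\mu_c+\begin{pmatrix}\frac23b&\frac{a}{\sqrt3}&0\\ \frac a{\sqrt3}&\frac23a-\frac29b&-\frac{2\sqrt2}{9}b\\0&-\frac{2\sqrt2}{9}b&\frac59b-\frac13a\end{pmatrix},\qquad
M^{(3/2)}=3\mu_c+\begin{pmatrix}b&0&\sqrt{\frac35}\,a\\0&a+\frac23b&-\frac{2b}{3\sqrt5}\\ \sqrt{\frac35}\,a&-\frac{2b}{3\sqrt5}&\frac25a+\frac{11}{15}b\end{pmatrix}, \tag{2}
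$$

and $M^{(5/2)}=5\mu_c+a+b$. The diagonal entries are the additive moments used in Ref. [6].

The leading pion-exchange current is proportional to $(\mathbf t_1\times\mathbf t_2)_3=-i[\mathbf t_1\!\cdot\!\mathbf t_2,\,t_{1,3}]$, where $\mathbf t_{1,2}$ are the constituent isospins. A state of definite isospin is an eigenstate of $\mathbf t_1\!\cdot\!\mathbf t_2$ in all seven channels. This current therefore does not contribute, just as in the two-nucleon system [10].

**The interaction.** HQSS conserves the total charm spin $S_{cc}=0,1$ and the total light spin $j_\ell=\frac12,\frac32$. Each pair $\lambda=(S_{cc},j_\ell)$ occurs once, so for each isospin the general S-wave interaction is

$$
V=\sum_\lambda V_\lambda\Pi_\lambda=V_0+V_1T+V_2^{(J)}\Pi,\qquad T=2\,\mathbf j_1\!\cdot\!\mathbf j_2 . \tag{3}
$$

Here $\Pi_\lambda$ projects on $\lambda$, and $\Pi$ projects on $S_{cc}=0$, where $j_\ell=J$. The potentials may have any shape and may be nonlocal. The first two terms are familiar from the hidden-charm sector [11]. The last describes exchange of the two identical charm quarks, and is absent from light-meson-exchange models.

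In the channel basis,

$$
T^{(1/2)}=\begin{pmatrix}0&\frac2{\sqrt3}&-\sqrt{\frac23}\\ \frac2{\sqrt3}&-\frac43&-\frac{\sqrt2}3\\-\sqrt{\frac23}&-\frac{\sqrt2}3&-\frac53\end{pmatrix},\qquad
T^{(3/2)}=\begin{pmatrix}0&\frac1{\sqrt3}&\sqrt{\frac53}\\ \frac1{\sqrt3}&\frac23&-\frac{\sqrt5}3\\ \sqrt{\frac53}&-\frac{\sqrt5}3&-\frac23\end{pmatrix}, \tag{4}
$$

and $\Pi=vv^T$ with

$$
v^{(1/2)}=\Big(\tfrac12,\,-\tfrac1{2\sqrt3},\,\sqrt{\tfrac23}\Big),\qquad v^{(3/2)}=\Big(\tfrac12,\,-\tfrac1{\sqrt3},\,\sqrt{\tfrac5{12}}\Big). \tag{5}
$$

For $J=\frac52$, $T=1$ and $\Pi=0$. As checks on the phases, $T^2=2-T$, and $v$ is an eigenvector of both $T$ and $M$.

**Moments from masses.** Write the Hamiltonian as $H=H_0+h+W$, where $H_0=p^2/2m+V_0$ and $h=\mathrm{diag}(\Delta_n)$. The perturbation $W$ contains the spin-dependent part of Eq. (3) and the small differences between the reduced masses. Let $H_0\phi=-B\phi$ with $\phi$ normalized. To first order in $W$,

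$$
\Psi_n=(\phi+\chi)|n\rangle+\sum_{k\neq n}\frac{1}{\Delta_n-\Delta_k-B-H_0+i0}\,W_{kn}\phi\,|k\rangle ,\qquad \langle\phi|\chi\rangle=0 . \tag{6}
$$

Since $M$ does not act on the relative coordinate, only the projection of each component on $\phi$ enters the moment. Acting to the left on $\langle\phi|$, the resolvent becomes the number $1/(\Delta_n-\Delta_k)$. Hence

$$
\mu_n=M_{nn}+\delta\mu_n,\qquad \delta\mu_n=2\sum_{k\ne n}\frac{M_{nk}\overline W_{kn}}{\Delta_n-\Delta_k},\qquad \overline W=\langle\phi|W|\phi\rangle . \tag{7}
$$

The continuum of $H_0$ has dropped out, so the result is real even when channel $k$ is open. A tensor force does not change Eq. (7). It adds D-wave components, and the one-body operator, including its orbital part, does not connect S and D waves.

Define $\epsilon=\langle\phi|V_1|\phi\rangle$ and $\zeta_J=\langle\phi|V_2^{(J)}|\phi\rangle$. Inserting Eqs. (2), (4) and (5) into Eq. (7) gives

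$$
\begin{aligned}
\delta\mu_1&=-\frac{4a}{3\Delta_D}\Big(\epsilon-\frac{\zeta_{1/2}}8\Big),&
\delta\mu_3&=\frac{8b}{27\Delta_\Sigma}\Big(\epsilon+\frac{\zeta_{1/2}}2\Big),&
\delta\mu_2&=-\delta\mu_1-\delta\mu_3,\\
\delta\mu_4&=-\frac{2a}{\Delta_D}\Big(\epsilon+\frac{\zeta_{3/2}}4\Big),&
\delta\mu_5&=-\frac{4b}{9\Delta_\Sigma}\Big(\epsilon+\frac{\zeta_{3/2}}2\Big),&
\delta\mu_6&=-\delta\mu_4-\delta\mu_5,
\end{aligned} \tag{8}
$$

and $\delta\mu_7=0$. The vanishing of the sum at fixed $J$ is the analogue of Pauli's $g$-sum rule for atoms [12].

The same parameters control the masses, through $B_n=B-\epsilon T_{nn}-\zeta_Jv_n^2$. Here we drop the reduced-mass shifts, which are 1–2 MeV. Solving the three equations in each sector gives

$$
\begin{aligned}
J=\tfrac12:&\quad \epsilon=\tfrac1{10}(5B_2+2B_3-7B_1),&\zeta_{1/2}&=\tfrac25(5B_2-4B_3-B_1),\\
J=\tfrac32:&\quad \epsilon=\tfrac12(B_4-2B_5+B_6),&\zeta_{3/2}&=4(2B_4-B_5-B_6).
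\end{aligned} \tag{9}
$$

Equations (8) and (9) contain no wave function, range or cutoff. Without charm exchange, a single splitting fixes all the corrections:

$$
\epsilon=\tfrac12(B_2-B_5). \tag{10}
$$

For very shallow states, $\epsilon$ may be comparable to $B$. The zero-range limit checks Eq. (7) and shows how to treat this case. The radial functions are $c_ke^{-\kappa_kr}$, with $\kappa_k^2=\gamma_n^2+2m(\Delta_k-\Delta_n)$ and $\gamma_n=\sqrt{2mB_n}$. The boundary condition is $\kappa_kc_k=\gamma c_k-\sum_lg_{kl}c_l$, where $g=g_1T+g_2\Pi$.

To leading order in $g/|\kappa_k|$, and for any $g/\gamma$, one finds $\gamma_n=\gamma-g_{nn}$ and $c_k/c_n=-g_{kn}/(\kappa_k-\gamma_n)$. Multiplying the latter by the radial overlap $2\gamma_n/(\kappa_k+\gamma_n)$ reproduces Eq. (7) with $\overline W=\gamma_ng/m$. For a shallow state $n$ one should therefore replace $B_k$ by $2\sqrt{B_nB_k}$ in Eqs. (9) and (10). The two forms agree at first order.

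**Sum rules free of the unknown currents.** Now add an arbitrary two-body magnetic operator $\mathbf X$ that does not act on the charm spins. This class includes the contact currents of Ref. [7]. We also allow mixing with the $\Lambda_cD^{(*)}$ channels, whose central potential is arbitrary. In the absence of charm exchange, and to first order in $W$ and $\mathbf X$,

$$
2\mu_4-3\mu_1=3\mu_c, \tag{11}
$$
$$
3(\mu_1+\mu_2)=2\mu_5,\qquad 10(\mu_4+\mu_6)=15\mu_3+9\mu_7 . \tag{12}
$$

To prove these relations, split the first-order moment into four parts:

1. the term $2\mu_c\mathbf J$;
2. the direct expectation value of $\hat{\boldsymbol\mu}-2\mu_c\mathbf J+\mathbf X$;
3. mixing terms in which the photon changes the baryon;
4. mixing terms in which it changes the meson.

Consider Eq. (12). Part 1 satisfies it by inspection. Part 4 cancels in $\mu_1+\mu_2$ and in $\mu_4+\mu_6$, because the energy denominators are opposite. It is absent for $n=3,5,7$, which have no S-wave partner with the same baryon and the same $J$.

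In part 3 the meson is unchanged, so the resolvent is the same for $D$ and $D^*$. Parts 2 and 3 together are therefore the expectation value of a vector operator $\mathbf O$ that commutes with $\mathbf s_1$.

Fix the baryon, of spin $S$, and couple it with $\mathbf j_1$ to spin $k=S\pm\frac12$. Let $o_k$ be the value of $O_z$ in the stretched state of spin $k$. The sum of moments at fixed $J$ is a trace, so it can be evaluated in this basis. By the projection theorem, spin $k$ contributes $o_k$ to $J=k+\frac12$, and $o_k(2k-1)(k+1)/[k(2k+1)]$ to $J=k-\frac12$.

For $\Sigma_c$, the traces at $J=\frac12,\frac32$ are $\frac23o_1$ and $o_1$. For $\Sigma_c^*$, the traces at $J=\frac12,\frac32,\frac52$ are $\frac23o_1$, $o_1+\frac9{10}o_2$ and $o_2$. Eliminating $o_1$ and $o_2$ gives Eq. (12).

For Eq. (11), note that $\langle D|W|D\rangle$ is a scalar in the diquark spin. It cannot change the baryon, so part 3 vanishes. Part 4 has the same denominator $-\Delta_D$ for $\Sigma_c$ and $\Sigma_c^*$. Parts 2 and 4 thus reduce to a multiple of $\mathbf j_2$, whose values in states 1 and 4 are $\frac23$ and $1$. They cancel in $2\mu_4-3\mu_1$, and part 1 leaves $3\mu_c$. This completes the proof.

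The additive moments satisfy Eqs. (11) and (12) automatically. The new point is that the corrections do too. Charm-exchange mixing can be restored from Eq. (8). For example, it adds $-a(\zeta_{1/2}+2\zeta_{3/2})/(2\Delta_D)$ to the right side of Eq. (11).

**Nonperturbative bounds.** Consider the S-wave Hamiltonian with interaction (3), physical reduced masses and current (1), with no expansion in $W$. For a normalized state with components $\psi_k$, let $\rho_{kl}=\langle\psi_l|\psi_k\rangle$. Then $\rho\ge0$, $\mathrm{Tr}\rho=1$ and $\mu=\mathrm{Tr}\,\rho M$. The moment therefore lies between the extreme eigenvalues of $M$.

For the lowest states, $n=1$ and $4$, the spectrum gives more. Let $m_*$ be the largest reduced mass, that of $D^*\Sigma_c^*$. Let $B_*$ be the deepest binding energy among the single-channel operators $p^2/2m_*+V_\lambda$ in the sector. The kinetic energy is at least $p^2/2m_*$, so $H\ge h-B_*$. Taking the expectation value in state $n$ gives

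$$
\mathrm{Tr}\,\rho\,(h-\Delta_n)\le w,\qquad w\equiv B_*-B_n . \tag{13}
$$

This is an energy argument of Eckart's type [13]. For any $t\ge0$, add $\pm t[\mathrm{Tr}\,\rho(h-\Delta_n)-w]$ to $\mathrm{Tr}\,\rho M$ and bound the trace by an extreme eigenvalue. The result is

$$
\lambda_{\min}\big[M+t(h-\Delta_n)\big]-tw\;\le\;\mu_n\;\le\;\lambda_{\max}\big[M-t(h-\Delta_n)\big]+tw . \tag{14}
$$

After optimizing over $t$, both sides tend to $M_{nn}$ as $w\to0$. The $J=\frac52$ state is purely $\lambda=(1,\frac32)$ and has reduced mass $m_*$. If that channel is the most attractive one, then $w=B_7-B_n$ is itself measurable.

## III. Numerical analysis of the magnetic dipole moments

The inputs are listed in Table I.

**Table I.** Input parameters. $G_\ell$ and $G_c$ are the light-quark and charm contributions to the $\Sigma_c$ moment, before multiplication by the quark charges.

| Input | Value | Source |
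|---|---|---|
| $G_\ell$ | $2.10(20)\,\mu_N$ | [8] |
| $G_c$ | $-0.172(48)\,\mu_N$ | [8] |
| $\Gamma(D^{*+}\to D^+\gamma)$ | $1.33(33)$ keV | [14] |
| $\Gamma(D^{*0}\to D^0\gamma)$ | $19.5(9)$ keV | [14], with isospin symmetry for $D^*\to D\pi$ |
| $\Delta_D$, $\Delta_\Sigma$ | $141.3$, $64.6$ MeV | [14] |

All moments below are in units of $\mu_N$. We match $\mu_{\Sigma_c}=\frac23b_\ell-\frac13\mu_c$ to the lattice decomposition, identifying the charm contribution with the spin term. This gives $\mu_c=-2G_c$ and $b_\ell=\frac32(\frac16+\frac12t_{2,3})G_\ell$.

For the mesons, $\Gamma=\alpha_{\rm em}k_\gamma^3a^2/(3m_N^2)$ gives $a(D^0)=-1.66(7)$ and $a(D^+)=0.44(6)$. The signs are those of the quark model, and the errors allow for recoil. Thus

$$
\mu_c=0.344(96),\qquad a=-0.61+2.10\,\langle t_{1,3}\rangle,\qquad b=-0.163+1.575\,\langle t_{2,3}\rangle . \tag{15}
$$

The averages $(\langle t_{1,3}\rangle,\langle t_{2,3}\rangle)$ are $(-\frac13,\frac43)I_3$ for $I=\frac12$ and $(\frac13,\frac23)I_3$ for $I=\frac32$.

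The $\Sigma_c^*$ and $D^*$ moments are inferred through HQSS. We assign them additional errors of 10% of $b_\ell$ and 20% of $a_\ell$, respectively. The first figure is guided by the lattice comparison of $\Omega_c$ and $\Omega_c^*$ [15].

Table II gives the results for $\zeta_J=0$, with $\hat\epsilon=\epsilon/(10\ \mathrm{MeV})=(B_2-B_5)/(20\ \mathrm{MeV})$. The three spectra of Ref. [3] correspond to $\hat\epsilon=1.2$, $-0.1$ and $0.2$.

**Table II.** Magnetic dipole moments for $I=\frac12$. Parentheses give the input error, computed for charge $+2$ and reused for charge $+1$. The quark-model column is $M_{nn}$ with the inputs of Ref. [6]. The last two columns refer to charge $+2$.

| State | Charge $+2$ | Charge $+1$ | Quark model | LCSR [5] |
|---|---|---|---|---|
| $D\Sigma_c\,(\frac12)$ | $0.94(11)+0.09\hat\epsilon$ | $-0.46(11)+0.02\hat\epsilon$ | $1.74$ | $2.98^{+0.76}_{-0.54}$ |
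| $D^*\Sigma_c\,(\frac12)$ | $-0.49(17)-0.13\hat\epsilon$ | $0.44(17)+0.03\hat\epsilon$ | $-0.95$ | |
| $D^*\Sigma_c^*\,(\frac12)$ | $1.16(13)+0.04\hat\epsilon$ | $-0.24(13)-0.06\hat\epsilon$ | $1.94$ | |
| $D\Sigma_c^*\,(\frac32)$ | $1.92(24)+0.14\hat\epsilon$ | $-0.18(24)+0.04\hat\epsilon$ | $3.16$ | $1.65^{+0.45}_{-0.34}$ |
| $D^*\Sigma_c\,(\frac32)$ | $0.66(23)-0.06\hat\epsilon$ | $-0.04(23)+0.08\hat\epsilon$ | $1.18$ | $-3.63^{+0.79}_{-0.60}$ |
| $D^*\Sigma_c^*\,(\frac32)$ | $1.30(22)-0.07\hat\epsilon$ | $0.04(22)-0.12\hat\epsilon$ | $2.10$ | |
| $D^*\Sigma_c^*\,(\frac52)$ | $1.65(38)$ | $0.25(38)$ | $2.61$ | |

The following effects are omitted from the table. Their sizes are estimates, not bounds.

- **Second order.** Terms of second order in $W$ have relative size $g/|\kappa_k|\sim0.2$ and contribute about $0.03$. A 3% D-wave probability contributes about $0.06$.
- **$\Lambda_cD^{(*)}$ mixing.** A transition moment of $0.9$, a matrix element of 10 MeV and a gap of 167 MeV give about $0.1$ in Eq. (7).
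- **Isospin breaking.** The charge thresholds are split by $\delta\approx2$–$6$ MeV. At zero range the channel weights scale as $1/\gamma$ [16], so they shift by about $\delta/(9B)$. This gives at most about $0.1$ for $B\gtrsim10$ MeV. For shallower states, $a$ and $b$ should be averaged with the shifted weights.
- **Short-range currents.** Dimensional analysis, as in Ref. [7], gives $2m_N|\langle V\rangle|/\Lambda^2\approx0.15$ for $|\langle V\rangle|=40$ MeV and $\Lambda=0.7$ GeV. Several such operators adding coherently could give more.

In quadrature these amount to $0.2$. The main features of the results are as follows.

- Channel mixing shifts the entries of Table II by less than $0.2$ for $|\hat\epsilon|\le1.2$. The sign of each shift is fixed by the ordering of the two $D^*\Sigma_c$ levels.
- The doubly charged $D^*\Sigma_c$ states have moments of opposite sign: negative for $J=\frac12$ and positive for $J=\frac32$.
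- For the central inputs, charge $+2$ and $w\le10$ MeV, Eq. (14) gives, for every potential of the form (3),
$$0.54\le\mu_{D\Sigma_c}\le1.13,\qquad 1.48\le\mu_{D\Sigma_c^*}\le2.26 .$$
The four limits follow from $t=0.024$, $0.005$, $0.021$ and $0.014\ \mu_N/\mathrm{MeV}$, in that order.

We now compare with earlier work. The difference from the quark model comes from the constituent moments. The lattice $\Sigma_c$ moments [8] include only connected diagrams and are smaller than most model values. If they are revised, only Eq. (15) and the numbers derived from it change.

The conflict with Ref. [5] does not depend on that choice. For $I=I_3=\frac12$, the eigenvalues of Eq. (2) span these intervals:

| Inputs | $J=\frac12$ | $J=\frac32$ |
|---|---|---|
| Eq. (15) | $[-0.72,\,1.26]$ | $[0.49,\,2.43]$ |
| Ref. [6] | $[-1.27,\,2.17]$ | $[0.77,\,3.81]$ |

With one-body currents, no normalizable S-wave mixture reaches the LCSR value for $D\Sigma_c$ or $D^*\Sigma_c$, even at the edge of its error bar. The LCSR value for $D\Sigma_c^*$ agrees with ours.

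Light-quark two-body currents cannot repair the $D\Sigma_c$–$D\Sigma_c^*$ pair at first order. Equation (11) requires $2\mu_4-3\mu_1=1.0(3)$, and charm exchange with $\zeta_J\sim10$ MeV changes this by only $0.1$. Reference [5] gives $-5.6$, and at most $-3.1$ within its errors.

Finally, Table III lists the isospin-3/2 partners, should they be bound. The moments are linear in $I_3$, which fixes those of the charge $+3$ and neutral states.

**Table III.** Magnetic dipole moments for $I=\frac32$. The errors are as in Table II, and $\hat\epsilon$ now refers to the $I=\frac32$ spectrum.

| State | Charge $+2$ | Charge $+1$ | LCSR [5] |
|---|---|---|---|
| $D\Sigma_c\,(\frac12)$ | $0.59+0.02\hat\epsilon$ | $-0.11+0.09\hat\epsilon$ | $3.78^{+0.94}_{-0.70}$ |
| $D^*\Sigma_c\,(\frac12)$ | $0.09-0.04\hat\epsilon$ | $-0.14-0.06\hat\epsilon$ | |
| $D^*\Sigma_c^*\,(\frac12)$ | $0.63+0.02\hat\epsilon$ | $0.28-0.03\hat\epsilon$ | |
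| $D\Sigma_c^*\,(\frac32)$ | $1.39+0.04\hat\epsilon$ | $0.34+0.14\hat\epsilon$ | $2.08^{+0.57}_{-0.43}$ |
| $D^*\Sigma_c\,(\frac32)$ | $1.01-0.02\hat\epsilon$ | $-0.39+0.05\hat\epsilon$ | $-4.59^{+0.99}_{-0.76}$ |
| $D^*\Sigma_c^*\,(\frac32)$ | $1.19-0.01\hat\epsilon$ | $0.14-0.18\hat\epsilon$ | |
| $D^*\Sigma_c^*\,(\frac52)$ | $1.82$ | $0.07$ | |

For charge $+2$ and either input set, the eigenvalues of $M^{(1/2)}$ are below $1.25$ and those of $M^{(3/2)}$ are positive. The LCSR values for $D\Sigma_c$ and $D^*\Sigma_c$ again fall outside the allowed range.

The correlator displayed in Ref. [5] does not contain the relative sign that is meant to select the isospin. Its charge factor $e_d+9e_u$ corresponds to weights $1:4$ for the two charge channels, whereas $I=\frac12$ and $\frac32$ require $1:2$ and $2:1$. Consistent with this, its three $I=\frac32$ dipole moments are the $I=\frac12$ ones multiplied by 1.26–1.27. We have not traced the origin of the remaining discrepancy.

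## IV. Summary and concluding notes

We have obtained three results for the $D^{(*)}\Sigma_c^{(*)}$ molecules that do not depend on the shape of the potential:

- Equations (8) and (9) give the first-order coupled-channel correction in terms of binding energies, including charm exchange.
- Equations (11) and (12) hold at first order for arbitrary light-quark two-body currents and $\Lambda_cD^{(*)}$ mixing.
- Equation (14) bounds the two lowest moments to all orders within the S-wave Hamiltonian with one-body currents.

With lattice and experimental input, the first result gives the moments of all seven spin states for both isospins. It also settles the disputed sign in the molecular picture: the doubly charged $D^*\Sigma_c(\frac32^-)$ state has a positive moment.

The existence of the states has been assumed, the $0.2\,\mu_N$ uncertainty from omitted effects is an estimate, and higher multipoles have not been treated. Lattice determinations of the $\Sigma_c^*$ and $D^*$ moments would reduce the input errors. A lattice calculation of the $D\Sigma_c$ and $D\Sigma_c^*$ moments would test Eq. (11) directly.

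## References

1. LHCb Collaboration, Phys. Rev. Lett. **115**, 072001 (2015); **122**, 222001 (2019).
2. LHCb Collaboration, Nature Phys. **18**, 751 (2022).
3. K. Chen, B. Wang and S.-L. Zhu, arXiv:2102.05868.
4. R. Chen, N. Li, Z.-F. Sun, X. Liu and S.-L. Zhu, arXiv:2108.12730.
5. U. Özdem, arXiv:2405.07273.
6. H.-Y. Zhou, F.-L. Wang, Z.-W. Liu and X. Liu, arXiv:2207.08660.
7. N. Ponkhuha, R. Suntharawirat and D. Samart, arXiv:2611.23146.
8. X.-Y. Lan et al., arXiv:2611.36141, Table V.
9. P. Cho and H. Georgi, Phys. Lett. B **296**, 408 (1992); J. F. Amundson et al., Phys. Lett. B **296**, 415 (1992).
10. D. O. Riska, Phys. Rep. **181**, 207 (1989).
11. C. W. Xiao, J. Nieves and E. Oset, Phys. Rev. D **88**, 056012 (2013); M.-Z. Liu et al., Phys. Rev. Lett. **122**, 242001 (2019).
12. E. U. Condon and G. H. Shortley, *The Theory of Atomic Spectra* (Cambridge University Press, 1935).
13. C. Eckart, Phys. Rev. **36**, 878 (1930).
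14. R. L. Workman et al. (Particle Data Group), PTEP **2022**, 083C01 (2022).
15. K. U. Can, G. Erkol, M. Oka and T. T. Takahashi, arXiv:1508.03048.
16. D. Gamermann, J. Nieves, E. Oset and E. Ruiz Arriola, Phys. Rev. D **81**, 014029 (2010).
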